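# Induction and restriction of stable equivalences of Morita type from one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Pan and Xi proved that a stable equivalence of Morita type induces one between Auslander–Yoneda algebras of generators, and restricts to one between suitable corner algebras. We deduce both theorems from a single bimodule formula. The proofs use no projective resolutions, flatness arguments or block decompositions, and quote no earlier result on stable equivalences. The method also removes a hypothesis from the restriction theorem and extends the induction theorem to modules that are not generators.

## 1. Introduction

Let $k$ be any field. Algebras, modules and bimodules are finite-dimensional over $k$, and modules are left modules unless stated otherwise. We write $L\mid L'$ if $L$ is isomorphic to a direct summand of $L'$, and $L\in\operatorname{add}L'$ if $L\mid (L')^n$ for some $n$. An $A$-module $X$ is a *generator* if $A\in\operatorname{add}X$. Morphisms are composed from left to right, so $\operatorname{End}_A(Ae)=eAe$ for an idempotent $e$. For functors, $GF$ means first $F$, then $G$.

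Following Broué [B], bimodules ${}_AM_B$ and ${}_BN_A$ *define a stable equivalence of Morita type* between algebras $A$ and $B$ if:

- **(S1)** $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ as bimodules, where $P$ and $Q$ are projective bimodules;
- **(S2)** $M$ and $N$ are projective as left modules and as right modules.

We fix such $A,B,M,N,P,Q$ throughout.

A set $\Phi\subseteq\mathbb N$ is *admissible* if $0\in\Phi$ and, whenever $p,q,r,p+q+r\in\Phi$, we have $p+q\in\Phi$ if and only if $q+r\in\Phi$. For a finite admissible set $\Phi$ and $A$-modules $Z,Z'$, put
$$E_A(Z,Z')=\bigoplus_{i\in\Phi}\operatorname{Ext}^i_A(Z,Z')=\bigoplus_{i\in\Phi}\operatorname{Hom}_{D^b(A)}(Z,Z'[i]).$$
Compose by the Yoneda product, setting products of degree outside $\Phi$ equal to zero. Admissibility makes this associative. We obtain an additive $k$-category $\mathcal E_A$ whose objects are the $A$-modules. The algebra $E_A(X)=E_A(X,X)$ is the *$\Phi$-Auslander–Yoneda algebra* of Hu and Xi [HX].

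The two main theorems of [CPX] are the following.

**Theorem A (induction; [CPX, Theorem 1.1]).** *If $X$ is a generator and $\Phi$ is a finite admissible set, then $E_A(X)$ and $E_B(N\otimes_AX)$ are stably equivalent of Morita type.*

**Theorem B (restriction; [CPX, Theorem 1.2]).** *Suppose that $M$ and $N$ have no nonzero projective bimodule summands. Let $e\in A$ and $f\in B$ be idempotents with $M\otimes_BNe\in\operatorname{add}Ae$ and $\operatorname{add}Bf=\operatorname{add}Ne$.*

1. *The bimodules $eMf$ and $fNe$ define a stable equivalence of Morita type between $eAe$ and $fBf$.*
2. *The bimodules $\operatorname{Hom}_{eAe}(eA,\,eMf\otimes_{fBf}fB)$ and $\operatorname{Hom}_{fBf}(fB,\,fNe\otimes_{eAe}eA)$ define one between $\operatorname{End}_{eAe}(eA)$ and $\operatorname{End}_{fBf}(fB)$.*

In [CPX], Theorem B also assumes that $A$ and $B$ have no semisimple direct summands. We do not need this assumption.

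### Previous proofs

Liu and Xi [LX3] proved Theorem A for $\Phi=\{0\}$. The general proof in [CPX] rests on a lemma commuting Ext with tensor products [CPX, Lemma 2.5], proved with projective resolutions and liftings to syzygies. It then computes the two tensor products separately, and obtains right projectivity by proving that the tensor functors are exact. Pan's later analogue for Beilinson–Green algebras [P1] follows the same steps and uses the same lemma.

Theorem B goes back to Pan and Xi [PX]. Its proof in [CPX] uses:

- the adjointness theorem of Dugas and Martínez-Villa [DM], with a remark that its separability hypothesis can be removed;
- a reduction to indecomposable algebras and bimodules [L, LX2];
- the self-duality of $P$ [X];
- the theorem of [LX3], for part (2).

Adjointness has since been extended to more general base rings [XZ, P2]. I know of no simpler proof of Theorem A or B than the one in [CPX].

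### What is new

We use the same bimodules $U,V$ as [CPX], but verify their properties differently.

1. **One formula serves both theorems.** The complement of the regular bimodule in $U\otimes V$ is $E_A(X,A)\otimes_AP\otimes_AE_A(A,X)$, whether or not $X$ is a generator (Proposition 2). This follows from the Yoneda lemma and replaces the computation with Ext.
2. **Condition (S2) follows formally from (S1)** (Lemma 3). For Theorem A, therefore, no one-sided projectivity has to be checked.
3. **Restriction needs only the Krull–Schmidt theorem.** We compute modulo bimodules of the form $Z\otimes_kW$ instead of modulo projective bimodules. Two short lemmas then replace the first three inputs listed above.

The method also gives the following statement, which I have not found in the literature. It covers both the case where $X$ is a generator and the case $X=Ae$, with no extra hypothesis on $A,B,M,N$.

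**Theorem C.** *Let $X$ be any $A$-module with $M\otimes_BN\otimes_AX\in\operatorname{add}X$, and let $\Phi$ be a finite admissible set. Then $E_A(X)$ and $E_B(N\otimes_AX)$ are stably equivalent of Morita type.*

Sections 2 and 3 contain the whole proof of Theorem A.

## 2. The formula

We use two immediate properties of $\mathcal E_A$.

**(E1)** Let ${}_BL_A$ be a bimodule with $L_A$ projective. Applied termwise to complexes, $L\otimes_A-$ preserves quasi-isomorphisms and commutes with the shift. It therefore gives a degree-preserving $k$-linear functor $\mathcal E_A\to\mathcal E_B$. Tensor products, direct sums and isomorphisms of such bimodules give composites, direct sums and isomorphisms of functors, since they do so on complexes, compatibly with the shift.

**(E2)** Since $A$ is projective, $E_A(A,Z)=Z$. The functor $E_A(A,-)$ sends each morphism to its component of degree zero. In particular, $E_A(A)=A$.

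Put $F=N\otimes_A-$ and $G=M\otimes_B-$. Call a pair of modules $({}_AX,{}_BY)$ *matched* if $FX\in\operatorname{add}Y$ and $GY\in\operatorname{add}X$. For a matched pair, put
$$\Lambda=E_A(X),\qquad \Gamma=E_B(Y),\qquad {}_\Lambda U_\Gamma=E_A(X,GY),\qquad {}_\Gamma V_\Lambda=E_B(Y,FX).$$
The right actions are through $G$ and $F$, respectively.

The following is a standard form of the Yoneda lemma. A special case appears in step (2) of the proof of [CPX, Theorem 1.1].

**Lemma 1.** *Let $H$ be a $k$-linear functor from an additive $k$-category to left $\Lambda$-modules. If $Z\in\operatorname{add}T$, then*
$$H(T)\otimes_{\operatorname{End}(T)}\operatorname{Hom}(T,Z)\longrightarrow H(Z),\qquad h\otimes g\longmapsto H(g)(h),$$
*is an isomorphism of $\Lambda$-$\operatorname{End}(Z)$-bimodules.*

*Proof.* The map is $\Lambda$-linear and natural in $Z$, so it is a bimodule map. It is bijective for $Z=T$, and both sides are additive in $Z$. ∎

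**Proposition 2.** *For every matched pair $(X,Y)$ there is an isomorphism of $\Lambda$-$\Lambda$-bimodules*
$$U\otimes_\Gamma V\;\cong\;\Lambda\oplus P_X,\qquad\text{where}\quad P_X=E_A(X,A)\otimes_AP\otimes_AE_A(A,X).$$
*Symmetrically, $V\otimes_\Lambda U\cong\Gamma\oplus Q_Y$, where $Q_Y=E_B(Y,B)\otimes_BQ\otimes_BE_B(B,Y)$.*

*Proof.* Apply Lemma 1 to $H=E_A(X,G-)$ and $FX\in\operatorname{add}Y$, and then use (E1):
$$U\otimes_\Gamma V\cong E_A(X,GFX)\cong\Lambda\oplus E_A(X,P\otimes_AX).$$
Here $\lambda\in\Lambda$ acts on the right through $GF(\lambda)$ in the middle term, and through $P\otimes_A\lambda$ in the last summand.

Since $P\in\operatorname{add}(A\otimes_kA)$, we have $P\otimes_AX\in\operatorname{add}A$. Apply Lemma 1 again, now with $H=E_A(X,-)$ and $T=A$:
$$E_A(X,P\otimes_AX)\cong E_A(X,A)\otimes_AE_A(A,P\otimes_AX).$$
By (E2), the $A$-$\Lambda$-bimodules $E_A(A,P\otimes_AX)$ and $P\otimes_AE_A(A,X)$ are both $P\otimes_AX$, with $\lambda$ acting on $X$ by its component of degree zero. ∎

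Since $P\in\operatorname{add}(A\otimes_kA)$ and $Q\in\operatorname{add}(B\otimes_kB)$, we have
$$P_X\in\operatorname{add}\big(E_A(X,A)\otimes_kE_A(A,X)\big),\qquad Q_Y\in\operatorname{add}\big(E_B(Y,B)\otimes_kE_B(B,Y)\big).\tag{1}$$

## 3. Induction

The next proof begins with the generator argument of classical Morita theory.

**Lemma 3.** *Any bimodules ${}_\Lambda U_\Gamma$ and ${}_\Gamma V_\Lambda$ that satisfy (S1) also satisfy (S2).*

*Proof.* Let $\pi:U\otimes_\Gamma V\to\Lambda$ be the projection, and write $1=\sum_{i=1}^n\pi(u_i\otimes v_i)$. The map $V^n\to\Lambda$ given by $(w_i)\mapsto\sum_i\pi(u_i\otimes w_i)$ is a surjection of right $\Lambda$-modules, so $\Lambda\mid V^n$. Applying $-\otimes_\Lambda U$ gives
$$U\mid(V\otimes_\Lambda U)^n\quad\text{as right $\Gamma$-modules.}$$
The right-hand side is projective by (S1), because $\Gamma$ and $\Gamma\otimes_k\Gamma$ are free right $\Gamma$-modules. So $U_\Gamma$ is projective. The other three cases follow by exchanging $U$ with $V$, or left with right. ∎

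**Corollary 4.** *If $(X,Y)$ is a matched pair of generators, then $U$ and $V$ define a stable equivalence of Morita type between $\Lambda$ and $\Gamma$.*

*Proof.* Since $A\in\operatorname{add}X$, we have $E_A(X,A)\in\operatorname{add}{}_\Lambda\Lambda$ and $E_A(A,X)\in\operatorname{add}\Lambda_\Lambda$. By (1), $P_X\in\operatorname{add}(\Lambda\otimes_k\Lambda)$. Likewise $Q_Y\in\operatorname{add}(\Gamma\otimes_k\Gamma)$. So Proposition 2 gives (S1), and Lemma 3 gives (S2). ∎

**Proof of Theorem A.** Put $Y=FX$. Then $GY\cong X\oplus(P\otimes_AX)\in\operatorname{add}X$, so the pair $(X,Y)$ is matched. Also ${}_AM\in\operatorname{add}A\subseteq\operatorname{add}X$, so $B\mid FM\in\operatorname{add}Y$. Hence $Y$ is a generator, and Corollary 4 applies. ∎

*Remark.* This proof never uses that $\Lambda$ and $\Gamma$ are finite-dimensional. If infinite-dimensional algebras and bimodules are allowed in (S1) and (S2), it proves Theorem A for every admissible $\Phi$, including $\Phi=\mathbb N$.

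## 4. Restriction

Call a bimodule *split* if it is a direct summand of $Z\otimes_kW$ for some left module $Z$ and right module $W$. These are the $k$-split bimodules of Mazorchuk, Miemietz and Zhang [MMZ, MZ]. Projective bimodules are split. Split bimodules are closed under finite direct sums and direct summands. They are also closed under tensoring on either side with an *arbitrary* bimodule, since this only changes $Z$ or $W$.

By the Krull–Schmidt theorem, every bimodule $L$ decomposes as $L^\circ\oplus(\text{split})$, where $L^\circ$ has no nonzero split summand and is unique up to isomorphism.

**Lemma 5.** *A split bimodule $L$ that is projective on each side is a projective bimodule.*

*Proof.* We may assume that $L$ is indecomposable. By Krull–Schmidt, $L\mid Z\otimes_kW$ with $Z$ and $W$ indecomposable. As a left module, $Z\otimes_kW$ is a sum of copies of $Z$, and hence so is $L$. Thus $Z$ is projective. Likewise $W$ is projective, so $Z\otimes_kW$ is a projective bimodule. ∎

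**Lemma 6.** *Let ${}_RK_S$ and ${}_SL_R$ be bimodules over algebras $R$ and $S$. Suppose that ${}_RK$ is projective, and that*
$$K\otimes_SL\cong R\oplus(\text{split}),\qquad L\otimes_RK\cong S\oplus(\text{split}).$$
*Then $L^\circ\mid K^*$ as bimodules, where $K^*=\operatorname{Hom}_R(K,R)$.*

*Proof.* Since ${}_RK$ is projective, $K^*\otimes_RK\cong\operatorname{End}_R(K)$ as $S$-$S$-bimodules. The bimodule map $K\to K\otimes_S\operatorname{End}_R(K)$, $x\mapsto x\otimes1$, has the evaluation map as a retraction. Writing tensor products as juxtaposition, we get $K\mid KK^*K$. Therefore
$$L\;\mid\;LKL\;\mid\;(LK)\,K^*\,(KL)\;\cong\;K^*\oplus(\text{split}).$$
Now apply Krull–Schmidt. ∎

The splitting $K\mid KK^*K$ and the use of Krull–Schmidt also occur in the approach of [DM]; see its adaptation in [ZZ, Section 3]. The advantage of split bimodules is that the last isomorphism holds without any information about $K^*$.

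**Proof of Theorem B.** The hypotheses give
$$Ne\in\operatorname{add}Bf,\qquad Mf\in\operatorname{add}(M\otimes_BNe)\subseteq\operatorname{add}Ae.\tag{2}$$
By Lemma 5, $M=M^\circ$ and $N=N^\circ$. Lemma 6 then gives $N\mid\operatorname{Hom}_A(M,A)$ and $M\mid\operatorname{Hom}_B(N,B)$. Multiply on the left by $f$ and $e$, respectively, and use (2). As right modules,
$$fN\mid\operatorname{Hom}_A(Mf,A)\in\operatorname{add}eA,\qquad eM\mid\operatorname{Hom}_B(Ne,B)\in\operatorname{add}fB.\tag{3}$$

*Part 1.* Take $\Phi=\{0\}$. By (2), the pair $(X,Y)=(Ae,Bf)$ is matched. For this pair,
$$\Lambda=eAe,\qquad\Gamma=fBf,\qquad U=eMf,\qquad V=fNe.$$
The bimodules $U$ and $V$ are projective on the left by (2), and on the right by (3). Hence $U\otimes_\Gamma V$ and $V\otimes_\Lambda U$ are projective on each side, and so are their summands $P_X$ and $Q_Y$ from Proposition 2. These summands are split by (1), so they are projective bimodules by Lemma 5.

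*Part 2.* For a right $A$-module $W$, the multiplication map $We\otimes_{eAe}eA\to W$ is natural in $W$ and bijective for $W=eA$. By (3), it is bijective for $W=fN$. Since ${}_BN$ is projective, we get
$$fNe\otimes_{eAe}eA\cong fN\in\operatorname{add}({}_{fBf}fB).$$
Symmetrically, $eMf\otimes_{fBf}fB\cong eM\in\operatorname{add}({}_{eAe}eA)$. Thus $(eA,fB)$ is a matched pair for the stable equivalence of part 1. Both modules are generators, as $eAe\mid eA$ and $fBf\mid fB$. Corollary 4 with $\Phi=\{0\}$ gives exactly the stated bimodules. ∎

## 5. Modules that are not generators

This section is not needed for Theorems A and B.

**Proof of Theorem C.** Put $Y=FX$, so that $(X,Y)$ is matched. We may assume $X\neq0$. Then $Y\neq0$, since $X\mid GY$.

The bimodules $U$ and $V$ are projective on the left because the pair is matched. By Proposition 2 and (1), Lemma 6 applies to both $(U,V)$ and $(V,U)$. It gives $V^\circ\mid\operatorname{Hom}_\Lambda(U,\Lambda)$ and $U^\circ\mid\operatorname{Hom}_\Gamma(V,\Gamma)$. The dual of a projective left module is a projective right module, so
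$$U'=U^\circ\oplus(\Lambda\otimes_k\Gamma),\qquad V'=V^\circ\oplus(\Gamma\otimes_k\Lambda)$$
satisfy (S2).

Split summands of either factor contribute only split summands to a tensor product. Hence
$$(U'\otimes_\Gamma V')^\circ\cong(U\otimes_\Gamma V)^\circ\cong\Lambda^\circ.$$
Write $\Lambda\cong\Lambda^\circ\oplus C$ and $U'\otimes_\Gamma V'\cong\Lambda^\circ\oplus C'$ with $C$ and $C'$ split. Both are projective bimodules by Lemma 5. Moreover,
$$C\;\mid\;\Lambda\otimes_k\Lambda\;\mid\;\Lambda\otimes_k\Gamma\otimes_k\Lambda\;\mid\;C'.$$
The first relation holds because $C$ is a projective quotient of $\Lambda\otimes_k\Lambda$, and the second because $\Gamma\ne0$. The third follows from Krull–Schmidt, since $\Lambda\otimes_k\Gamma\otimes_k\Lambda$ is a split summand of $U'\otimes_\Gamma V'$.

Thus $U'\otimes_\Gamma V'$ is the direct sum of $\Lambda$ and a projective bimodule. The same argument applies to $V'\otimes_\Lambda U'$, which proves (S1). ∎

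## References

These are cited for attribution only. No proof above relies on them.

- **[B]** M. Broué, *Equivalences of blocks of group algebras*, in: Finite Dimensional Algebras and Related Topics, Kluwer, 1994, 1–26.
- **[CPX]** H. Chen, S. Pan and C. Xi, *Inductions and restrictions for stable equivalences of Morita type*, J. Pure Appl. Algebra 216 (2012); arXiv:1012.2170.
- **[DM]** A. S. Dugas and R. Martínez-Villa, *A note on stable equivalences of Morita type*, J. Pure Appl. Algebra 208 (2007), 421–433.
- **[HX]** W. Hu and C. Xi, *Derived equivalences for Φ-Auslander–Yoneda algebras*, arXiv:0912.0647.
- **[L]** Y. Liu, *Summands of stable equivalences of Morita type*, Comm. Algebra 36 (2008).
- **[LX2]** Y. Liu and C. Xi, *Constructions of stable equivalences of Morita type for finite-dimensional algebras II*, Math. Z. 251 (2005).
- **[LX3]** Y. Liu and C. Xi, *Constructions of stable equivalences of Morita type for finite-dimensional algebras III*, J. London Math. Soc. 76 (2007).
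- **[MMZ]** V. Mazorchuk, V. Miemietz and X. Zhang, *Characterisation and applications of k-split bimodules*, arXiv:1701.03025.
- **[MZ]** V. Mazorchuk and X. Zhang, *Bimodules over uniformly oriented $A_n$ quivers with radical square zero*, arXiv:1703.08377.
- **[P1]** S. Pan, *Stable equivalences of Morita type for Φ-Beilinson–Green algebras*, arXiv:1907.01915.
- **[P2]** S. Pan, *Hochschild operations and other invariants of stable equivalences of Morita type*, arXiv:2611.32253.
- **[PX]** S. Pan and C. Xi, *Transfer of stable equivalences of Morita type*, arXiv:0906.1647.
- **[X]** C. Xi, *Stable equivalences of adjoint type*, Forum Math. 20 (2008).
- **[XZ]** C. Xi and J. Zhang, *New invariants of stable equivalences of algebras*, arXiv:2207.10848.
- **[ZZ]** G. Zhou and A. Zimmermann, *On singular equivalences of Morita type*, arXiv:1301.5168.
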